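\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\oh}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\Ku}{\mathcal Ku}
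\newcommand{\cEnd}{\mathcal End}
\newcommand{\rH}{\mathrm H}
\newcommand{\Db}{\mathrm D^{\mathrm b}}
\newcommand{\sv}{\mathsf v}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\fg}{\mathfrak g}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\alb}{alb}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\Gr}{Gr}

\begin{document}

\title[Atomic sheaves with many moduli]{Atomic sheaves with many moduli on Bridgeland moduli spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that stable atomic sheaves on a fixed hyper-K\"ahler manifold can have arbitrarily many moduli. This strengthens results of Guo and Liu. We prove that

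(1) every moduli space of stable objects of primitive class in the Kuznetsov component of a very general Gushel--Mukai or cubic fourfold carries arbitrarily large families of stable atomic sheaves with integral Lagrangian support,

(2) in dimension at most twelve, such sheaves are given by line bundles on immersed Lagrangian submanifolds with arbitrarily large first Betti number, and

(3) for infinitely many $n$, including $n=2,3,4$, every hyper-K\"ahler manifold of $\mathrm{K3}^{[n]}$-type carries stable atomic twisted bundles with deformation spaces of arbitrarily large dimension.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A projective K3 surface has moduli spaces of stable sheaves of arbitrarily large dimension, and these are a basic source of hyper-K\"ahler manifolds. In higher dimension, the sheaves that behave most like sheaves on a K3 surface are the \emph{atomic} sheaves of Beckmann \cite{Bec} and Markman \cite{Mar24}. Their Mukai vectors are governed by a single vector of the extended Mukai lattice, and a stable atomic bundle deforms, as a twisted bundle, with the underlying manifold. One hopes to find new hyper-K\"ahler varieties among their moduli spaces.

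The known families of stable atomic sheaves are small. On manifolds of $\mathrm{K3}^{[n]}$-type there are Markman's families of dimension $2n$ (see \cite{Mar24,BBMVZ}). On fourfolds there are Bottini's family of dimension $10$ \cite{Bot} and the families of dimension $20$ and $42$ of Guo and Liu \cite{GL}. We know of no larger example on a fourfold. In this paper we show that there is no bound.

\subsection{Atomic sheaves on Bridgeland moduli spaces}
Let $X$ be a Gushel--Mukai (GM) fourfold or sixfold, or a cubic fourfold. The numerical Grothendieck group of its Kuznetsov component $\Ku(X)$ contains classes $\Lambda_1,\Lambda_2$ of Mukai square $2$, whose product is $0$ in the GM case and $1$ in the cubic case. Let $\sigma$ be one of the stability conditions of \cite{PPZ,BLMS}. For coprime $a,b$ and very general $X$, the moduli space $M^X_\sigma(a,b)$ of stable objects of class $a\Lambda_1+b\Lambda_2$ is a hyper-K\"ahler manifold of $\mathrm{K3}^{[n]}$-type, with $n=a^2+b^2+1$ and $n=a^2+ab+b^2+1$ respectively.

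In the GM case, Guo and Liu \cite[Theorem 1.1]{GL} found atomic sheaves with Lagrangian support on every $M^X_\sigma(a,b)$. Their supports are a fixed locus and the members of families with $8$ or $10$ parameters. Our first theorem gives arbitrarily many parameters on each of these manifolds, and also covers cubic fourfolds.

\begin{theorem}\label{thm-main}
Let $X$ be a very general GM fourfold, GM sixfold or cubic fourfold, and let $a,b$ be coprime integers. For every $m$ there is a flat family of stable atomic sheaves on $M^X_\sigma(a,b)$ whose supports vary in a family of dimension at least $m$. Each member is a Cohen--Macaulay sheaf of rank one on an integral Lagrangian subvariety.
\end{theorem}

For fixed $a,b,m$, the conclusion spreads out to a dense Zariski open subset of the corresponding $20$-dimensional moduli space of polarized hyper-K\"ahler manifolds.

Guo and Liu deduced that non-rigid stable atomic twisted bundles exist when $n=a^2+b^2+1$ \cite[Theorem 1.2]{GL}. We replace non-rigidity by an arbitrary lower bound on the number of moduli, and we add a second series of dimensions.

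\begin{theorem}\label{thm-bundle}
Let $n=a^2+b^2+1$ or $n=a^2+ab+b^2+1$ with $a,b$ coprime, and let $M$ be any hyper-K\"ahler manifold of $\mathrm{K3}^{[n]}$-type. For every $m$ there is an atomic twisted bundle on $M$ which is stable and projectively hyperholomorphic for some K\"ahler class, and whose deformation space has dimension at least $m$.
\end{theorem}

\subsection{Lagrangian submanifolds with large first Betti number}
In low dimension the Lagrangians can be taken to be immersed submanifolds. The next result applies to Fano varieties of lines, double EPW sextics, double EPW cubes and LLSvS eightfolds.

\begin{theorem}\label{thm-immersed}
In the situation of Theorem \ref{thm-main}, assume that $\dim M^X_\sigma(a,b)\le 12$. For every $m$ there are a connected immersed Lagrangian submanifold $i\colon L\to M^X_\sigma(a,b)$ with $b_1(L)\ge m$ and a line bundle $\vartheta$ on $L$ such that $i$ is birational onto its image and $i_*\vartheta$ is stable and atomic.
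\end{theorem}

Numerically, $\vartheta$ is a square root of the canonical bundle up to a multiple of the polarization, as in \cite[Section 7.2]{GL}. We do not claim that $i_*\oh_L$ is atomic. We also do not know whether Theorem \ref{thm-bundle} holds for every $n$; see Section \ref{sec-discussion}.

\subsection{Related work and method}
O'Grady constructed stable \emph{modular} bundles with arbitrarily many moduli on fourfolds of $\mathrm{K3}^{[2]}$-type \cite{OG24,OG26}. They are not atomic, except in the case that recovers Markman's bundles. Bottini and Carini \cite{BC} obtain large components of moduli spaces from direct sums of atomic sheaves, which are strictly semistable.

Our construction produces a new Lagrangian from two given ones. Exact triangles of stable objects form a Lagrangian correspondence between three moduli spaces, and we convolve atomic sheaves with a twisted square root of its canonical bundle. For the smallest triangles, the operation can be iterated on fourfolds, and each step increases $b_1$. Larger triangles then carry the resulting sheaves to all other moduli spaces.

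Several ingredients come from elsewhere. Lagrangian subvarieties of triple products, and their compositions, are the subject of Voisin's work on triangle varieties \cite{Voi18}. Induction on primitive classes by means of extensions is used by Li, Lin, Pertusi and Zhao \cite{LLPZ}. The passage from Lagrangians to bundles through a twisted Poincar\'e sheaf is due to Bottini \cite{Bot}, and is also the route taken in \cite{GL}. We combine it with Verbitsky's theory of hyperholomorphic sheaves \cite{Ver99} to control singularities.

\subsection*{Plan of the paper}
Section \ref{sec-pre} collects facts on moduli spaces and on classes of Lagrangians. Section \ref{sec-triangle} studies varieties of exact triangles. Section \ref{sec-criterion} gives a criterion for a sheaf on a singular Lagrangian to be Cohen--Macaulay and atomic. Section \ref{sec-immersed} treats fourfolds and sixfolds. The three theorems are proved in Section \ref{sec-main}, and Section \ref{sec-discussion} states what remains open.

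\subsection*{Notation and conventions}\leavevmode
\begin{itemize}
\item We work over $\CC$. We write $q$ for the Beauville--Bogomolov--Fujiki form and $\sv(F)=\ch(F)\sqrt{\td}$ for the Mukai vector. CM stands for Cohen--Macaulay.
\item An \emph{immersed Lagrangian} in a $2n$-dimensional hyper-K\"ahler manifold is an unramified morphism from a smooth connected projective $n$-fold which pulls the symplectic form back to zero.
\item An identity between differential forms on a singular variety means the identity after pull-back to any smooth variety.
\end{itemize}

\section{Preliminaries}\label{sec-pre}

\subsection{Kuznetsov components and moduli spaces}
The Kuznetsov component of a very general GM sixfold is equivalent to that of a very general GM fourfold \cite[Corollary 6.5]{KP}. So from now on $X$ is a very general GM or cubic fourfold.

Let $\Lambda$ be the Mukai lattice of $\Ku(X)$. It is unimodular, and its Hodge classes form the numerical Grothendieck group $N$. Put $\zeta=e^{\pi i/3}$. We identify
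\[
N=\ZZ[i]\ \ \text{(GM case)},\qquad N=\ZZ[\zeta]\ \ \text{(cubic case)},\qquad (v,w)=-\chi(v,w)=2\Re(\bar vw).
\]
After acting by $\widetilde{\mathrm{GL}}{}^+_2(\mathbb R)$, we may assume that the central charge is the inclusion $N\subset\CC$. For a family $\cE$ of objects over a scheme or stack $S$, and for $w\in\Lambda$, put
\[
\lambda_\cE(w)=c_1(\RHom_S(w,\cE))\in \rH^2(S,\QQ).
\]
This class is linear in $w$ and additive on exact triangles.

\begin{theorem}[\cite{BLMNPS,PPZ}]
Let $v\in N$ be primitive. The moduli space $M(v)$ of stable objects of class $v$ is a projective hyper-K\"ahler manifold of $\mathrm{K3}^{[n]}$-type, with $n=n(v):=|v|^2+1$. For the universal family, $\lambda$ induces a Hodge isometry $\theta_v\colon v^\perp\to\rH^2(M(v),\ZZ)$. As $X$ varies, the $M(v)$ form a locally complete polarized family.
\end{theorem}

Hence $M(v)$ has Picard rank one. Its ample generator is $h_v=\pm\theta_v(w_v)$, where $w_v$ generates $v^\perp\cap N$. We may assume that every $(M(v),h_v)$ is very general in its moduli space. Fix a generator of $\Lambda^{2,0}$, and let $\eta_v$ be its image under $\theta_v$, a symplectic form on $M(v)$. The shift identifies $M(-v)$ with $M(v)$, and $\eta_{-v}=-\eta_v$.

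We use the Positivity Lemma of Bayer and Macr\`i \cite{BM} in the following form. For a family $\cE$ of stable objects of class $v$ over a smooth projective curve $C$, define $z\in\CC$ by
\begin{equation}\label{eq-pos}
\deg\lambda_\cE(w)=(w,vz)\quad\text{for all }w\in N.
\end{equation}
Then $\Im z\ge0$, with equality if and only if $C\to M(v)$ is constant.

\subsection{Classes of Lagrangians}
Let $(M,h)$ be a polarized manifold of $\mathrm{K3}^{[n]}$-type, and put $T=h^\perp\subset\rH^2(M,\QQ)$. The Looijenga--Lunts--Verbitsky algebra $\fg(M)$ acts on $\rH^*(M,\QQ)$. It is the orthogonal Lie algebra of the extended Mukai lattice $\widetilde\rH$, the sum of $\rH^2(M,\QQ)$ and a hyperbolic plane. A class is \emph{atomic} if its annihilator in $\fg(M)$ equals that of a non-zero vector of $\widetilde\rH$. A sheaf is atomic if its Mukai vector is \cite{Bec}. For twisted sheaves one uses the twisted Mukai vector \cite[Section 2]{Bot}.

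If $(M,h)$ is very general, then $T$ is an irreducible Hodge structure and $\so(T)$ kills all Hodge classes (see \cite{GKLR}).

\begin{lemma}\label{lem-class}
Let $L\subset M$ be an integral Lagrangian subvariety such that $T$ pulls back to zero on a resolution of $L$. This is automatic if $(M,h)$ is very general. Then $\Ann[L]=\Ann(h)$, where $h$ is viewed in $\widetilde\rH$. In particular, $e^{th}[L]$ is atomic for all $t\in\QQ$.
\end{lemma}

\begin{proof}
The kernel of the pull-back is a Hodge substructure containing the symplectic form, so it contains $T$ if $T$ is irreducible. The class $[L]$ has middle degree and is killed by cup product with every $\alpha\in T$. Hence it is killed by the $\mathfrak{sl}_2$-triple of every non-isotropic $\alpha\in T$. These triples generate $\Ann(h)$, which is a maximal subalgebra, and $h\cdot[L]\neq0$.
\end{proof}

\begin{lemma}\label{lem-meet}
Assume that $(M,h)$ is very general and $n\in\{2,3\}$. Then an integral Lagrangian subvariety $L$ meets every subvariety $Y$ of dimension at least $n$.
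\end{lemma}

\begin{proof}
We may assume that $\dim Y=n$, and we rescale $h$ so that $q(h)=1$. The cohomology of $M$ is the Verbitsky component if $n=2$, and its sum with $\wedge^2\widetilde\rH$ if $n=3$ \cite{GKLR}. The module $\wedge^2\widetilde\rH$ has no $\Ann(h)$-invariants. So $[L]$ is an $\so(T)$-invariant element of $\Sym^n\rH^2$, that is, a combination of $h^n$ and $h^{n-2}\sum e_j^2$, where $e_1,\dots,e_{22}$ is an orthonormal basis of $T_\CC$.

The kernel of $\Sym^{n+1}\rH^2\to\rH^{2n+2}$ consists of the harmonic polynomials. For $\alpha\in T$ we have $\alpha[L]=0$, and the Laplacian of $\alpha\sum e_j^2$ is $48\alpha$. As $n(n-1)=n!$, the class $[L]$ is a non-zero multiple of
\[
\gamma=h^n-\tfrac{n!}{48}\,h^{n-2}\textstyle\sum e_j^2 .
\]
Let $\omega_I,\omega_J,\omega_K$ be the hyper-K\"ahler forms with $[\omega_I]=h$. Since $[Y]$ is $\so(T)$-invariant, $\int_Yh^{n-2}\sum e_j^2=22\int_Y\omega_I^{n-2}\omega_J^2$. On a complex $n$-plane there are unitary coordinates in which $\omega_J=t\Re(dz_1\wedge dz_2)$ with $0\le t\le1$. Thus $\omega_I^{n-2}\omega_J^2\le\frac2{n!}\omega_I^n$ on $Y$, and
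\[
\gamma\cdot[Y]\ge\bigl(1-\tfrac{44}{48}\bigr)h^n\cdot[Y]>0.\qedhere
\]
\end{proof}

Put $\epsilon_v=0$ if $X$ is a GM fourfold and $|v|^2$ is even, and $\epsilon_v=1$ otherwise.

\begin{definition}
A sheaf $F$ on $M(v)$ is \emph{admissible} if it is a CM sheaf of rank one on an integral Lagrangian subvariety $L$ and $\sv(F)=e^{-\epsilon_vh_v/2}[L]$.
\end{definition}

An admissible sheaf is stable, because it is pure of rank one on an integral support. It is atomic by Lemma \ref{lem-class}.

\section{Varieties of exact triangles}\label{sec-triangle}

\subsection{The correspondences}
A \emph{triangle} $\Delta$ is a set of three vectors of $N$, each taken up to sign, any two of which form a basis. We call them its \emph{sides}. We can write them as $v_1,v_2,v_3$, where $(v_1,v_2)$ is positively oriented and $v_3=v_2-v_1$. The rotation $(v_1,v_2,v_3)\mapsto(v_2,v_3,-v_1)$ preserves these conditions. We abbreviate $M(v_j)$, $n(v_j)$, $\eta_{v_j}$, $h_{v_j}$, $\epsilon_{v_j}$ to $M_j,n_j,\eta_j,h_j,\epsilon_j$.

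The next lemma is the analogue of \cite[Lemma 2.12]{LLPZ}.

\begin{lemma}\label{lem-cone}
Let $E_1,E_2$ be stable objects of classes $v_1,v_2$ and phases $\phi_1<\phi_2<\phi_1+1$. The cone $E_3$ of a non-zero morphism $E_1\to E_2$ is stable.
\end{lemma}

\begin{proof}
The stable factors of $E_3$ have phases in $[\phi_2,\phi_1+1]$. Their classes are therefore non-negative integral combinations of $v_2$ and $-v_1$. If $E_3$ is not stable, there are exactly two factors, and the first Harder--Narasimhan factor $E'$ is stable of phase $\phi_1+1$. Since $\Hom(E',E_2)=0$, the composite $E'\to E_3\to E_1[1]$ is non-zero, hence an isomorphism. Then $E_1\to E_2$ is zero, a contradiction.
\end{proof}

For such objects, stability and Serre duality give $\Ext^k(E_1,E_2)=0$ for $k\ne0,1$. So the relative $\RHom$ of the twisted universal families on $M_1\times M_2$ is represented by a map $K^0\to K^1$ of twisted bundles. Let
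\[
Z=Z_\Delta\subset\PP(K^0)
\]
be the zero scheme of $\oh(-1)\to K^1$. Its fiber over $(E_1,E_2)$ is $\PP\Hom(E_1,E_2)$. By Lemma \ref{lem-cone}, $Z$ parametrizes exact triangles $E_1\to E_2\to E_3\to E_1[1]$ of stable objects. Rotating triangles shows that $Z$ depends only on $\Delta$. Let
\[
p=(p_1,p_2,p_3)\colon Z\to M_1\times M_2\times M_3
\]
be the natural map. A universal triangle $\cE_1\to\cE_2\to\cE_3$ exists on a $\mathbb G_m$-gerbe over $Z$. The classes $\lambda_j=\lambda_{\cE_j}$ satisfy $\lambda_2=\lambda_1+\lambda_3$. Holomorphic forms on smooth projective varieties are determined by their classes, so
\begin{equation}\label{eq-forms}
\eta_2=\eta_1+\eta_3\quad\text{on }Z.
\end{equation}
A \emph{$j$-line} is a line in a fiber of the projection of $Z$ to the two factors other than $M_j$.

\begin{proposition}\label{prop-Z}\leavevmode
\begin{enumerate}
\item The map $p$ is finite. The scheme $Z$ has pure dimension $n_1+n_2+n_3$ and is cut out in $\PP(K^0)$ by a regular section.
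\item The $j$-lines form a family of dimension at most $2n_j-2$.
\item Outside a closed subset of dimension at most $2\min_jn_j-2$, the scheme $Z$ is smooth and $p$ is unramified.
\end{enumerate}
\end{proposition}

\begin{proof}
On a $3$-line $\ell$, the family of cones $\cE$ sits in a triangle
\begin{equation}\label{eq-line}
E_1\boxtimes\oh(-1)\to E_2\boxtimes\oh\to\cE ,
\end{equation}
so $\deg\lambda_\cE(w)=-(w,v_1)$. The class of $p_{3*}\ell$ in $\rH_2(M_3,\ZZ)=\Lambda/\ZZ v_3$ is thus $-v_1$, which is non-zero and primitive. Hence $p_3|_\ell$ is birational onto its image.

The image determines $\ell$. Indeed, it determines $\cE$ up to a twist by $\oh(k)$, and $\deg\lambda_\cE$ fixes $k$. The triangle \eqref{eq-line} is then the decomposition of $\cE$ with respect to the exceptional pair $\oh(-1),\oh$.

(1) Each map $\PP\Hom(E_1,E_2)\to M_3$ has positive degree on lines, so $p$ is finite. By \eqref{eq-forms} its image is isotropic, so $\dim Z\le n_1+n_2+n_3$. This number is the expected dimension $2n_1+2n_2-(v_1,v_2)-1$.

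(2) By rotation we take $j=3$. Consider triples $(\ell,z,z')$ with $z,z'\in\ell$ and $p_3(z)\ne p_3(z')$. Their map to $M_3\times M_3$ is quasi-finite. Otherwise, since the family of lines is projective, we would get a $\PP^1$-bundle over a complete curve with two-dimensional image in $M_3$ and two disjoint contracted sections. This contradicts the Hodge index theorem. By \eqref{eq-forms}, the image in $M_3\times M_3$ is isotropic for $(\eta_3,-\eta_3)$. So the triples form a family of dimension at most $2n_3$.

(3) If $p$ is ramified at $z$, then $p_3|_\ell$ is ramified at $z$ for some $3$-line $\ell$. Each line has finitely many such points. By (2) and rotation, the ramification locus satisfies the stated bound.

It remains to see that $p$ is ramified at a singular point $E_1\xrightarrow{\varphi}E_2\xrightarrow{\psi}E_3\xrightarrow{\partial}E_1[1]$. At such a point the map
\[
\Ext^1(E_1,E_1)\oplus\Ext^1(E_2,E_2)\to\Ext^1(E_1,E_2),\qquad(x,y)\mapsto\varphi x-y\varphi,
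\]
is not surjective. By Serre duality there is $0\ne e\in\Ext^1(E_2,E_1)$ with $e\varphi=0$ and $\varphi e=0$. The second equation gives $e=\partial\psi'$ for some $\psi'\in\Hom(E_2,E_3)$, which is not proportional to $\psi$. The first-order deformation $\psi+t\psi'$ is a non-zero tangent vector to $Z$ that fixes $E_2$ and $E_3$. It deforms the cone $E_1[1]$ by the class $\pm\partial\psi'\varphi=\pm e\varphi=0$.
\end{proof}

\subsection{Convolution}
Let $T_Z$ be the virtual tangent bundle of $Z$, and put $K_Z=-c_1(T_Z)$. By rotation, any of the three sides can play the role of $v_3$ in the following statement.

\begin{proposition}\label{prop-GRR}
There is a line bundle $\cK$ on $Z$ with
\[
2c_1(\cK)=K_Z+\epsilon_1h_1+\epsilon_2h_2-\epsilon_3h_3\in\rH^2(Z,\QQ).
\]
Let $F_1,F_2$ be admissible sheaves on $M_1,M_2$ with supports $L_1,L_2$, and put $P=Rp_{3*}\bigl(\cK\otimes L(p_1,p_2)^*(F_1\boxtimes F_2)\bigr)$. Then
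\[
\sv(P)=e^{-\epsilon_3h_3/2}\,p_{3*}\bigl(p_1^*[L_1]\,p_2^*[L_2]\cap[Z]\bigr).
\]
\end{proposition}

\begin{proof}
Put $a_{jk}=[\RHom(\cE_j,\cE_k)]$. Then
\[
T_Z=T_{M_1}+T_{M_2}+a_{12}-1,\qquad T_{M_j}=2-a_{jj},\qquad a_{21}=a_{12}^\vee,
\]
and $a_{33}=a_{11}+a_{22}-a_{12}-a_{21}$. It follows that $T_Z+T_Z^\vee=\sum_jT_{M_j}$. Therefore
\[
\td(T_Z)=e^{-K_Z/2}\textstyle\prod_j\sqrt{\td(M_j)}.
\]
Once $\cK$ is constructed, the formula for $\sv(P)$ follows from Riemann--Roch for local complete intersections \cite[Section 18.3]{Ful}.

Since $X$ has no odd cohomology, Riemann--Roch on $X$ and Serre duality give
\begin{equation}\label{eq-KZ}
K_Z=-c_1(a_{12})=\lambda_1(v_2)-\lambda_2(v_1).
\end{equation}
In the GM case $w_v=\pm iv$. In the cubic case $\pm w_v$ is $\sqrt{-3}\,v$ or $\sqrt{-3}\,v/3$, and $\sqrt{-3}\equiv1$ modulo $2$. Hence for every primitive $v$,
\[
\epsilon_vw_v\equiv v+\rho\pmod{2N},
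\]
with $\rho=1+i$ in the GM case and $\rho=0$ in the cubic case. Put $r_j=\epsilon_jw_{v_j}$. Then
\[
K_Z+\textstyle\sum_j\lambda_j(r_j)=\lambda_1(v_2+r_1-r_3)+\lambda_2(-v_1+r_2+r_3)=2\lambda_1(u)+2\lambda_2(u')
\]
with $u,u'\in N$. Represent $u,u'$ by objects $U,U'$. The line bundle $\det\RHom(U,\cE_1)\otimes\det\RHom(U',\cE_2)$ has weight $-(u,v_1)-(u',v_2)=0$ on the gerbe, so it descends to $Z$. Since $\lambda_j(r_j)=\pm\epsilon_jh_j$, a twist of it by multiples of the $h_j$ is the required $\cK$.
\end{proof}

\subsection{Basic triangles}
We call $\Delta$ \emph{basic} if $|v_j|^2\le2$ for all $j$. The basic triangles are $\{1,i,i\pm1\}$ in the GM case and $\{1,\zeta,\zeta^2\}$ in the cubic case.

\begin{lemma}\label{lem-basic}
Let $\Delta$ be basic.
\begin{enumerate}
\item $Z$ is non-empty. Each component dominates each $M_j$ and maps birationally onto its image in each $M_j\times M_k$, $j\ne k$.
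\item $K_Z$ is nef. It is positive on every curve whose projection to some fourfold $M_j$ is non-constant.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Take $|v_1|=|v_2|=1$ and suppose that $Z=\varnothing$. In the GM case $\RHom(\cE_1,\cE_2)$ then vanishes on $M_1\times M_2$, although its first Chern class is $\theta_{v_2}(v_1)-\theta_{v_1}(v_2)\ne0$. In the cubic case $\Ext^1(E_2,E_1)$ is always one-dimensional, and extensions define a morphism of eightfolds $M_1\times M_2\to M(v_1+v_2)$. It is \'etale by \eqref{eq-forms}, hence an isomorphism, which is absurd.

Now number the sides by any rotation. The union of the $3$-lines has dimension at most $2n_3-1<\dim Z$. So each component of $Z$ maps birationally onto a subvariety of $M_1\times M_2$ of codimension $n_1+n_2-n_3$. On such a subvariety the symplectic form $\eta_2-\eta_1$ has rank at least $2n_3$. By \eqref{eq-forms}, the component dominates $M_3$.

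(2) For a smooth curve $C\to Z$, define $z_j=x_j+iy_j$ by \eqref{eq-pos} for the family $\cE_j$. Then $v_3z_3=v_2z_2-v_1z_1$, and \eqref{eq-KZ} gives $K_Z\cdot C=(v_2,v_1z_1)-(v_1,v_2z_2)$.

In the GM case take $|v_1|=1$ and $v_2=iv_1$. Then $K_Z\cdot C=2(y_1+y_2)$. In the cubic case $v_2=\zeta v_1$ and $z_3=\zeta z_1+\bar\zeta z_2$, so
\[
K_Z\cdot C=x_1-x_2+\sqrt3\,(y_1+y_2)=\tfrac2{\sqrt3}(y_1+y_2+y_3).
\]
The Positivity Lemma concludes the proof.
\end{proof}

\section{A criterion for atomicity}\label{sec-criterion}

A convolution of admissible sheaves is a priori only a complex. In this section we show how to extract a CM atomic sheaf from it. Fix a primitive $v$, put $n=n(v)$, and let $\cM$ be the component of the polarized moduli space that contains $(M(v),h_v)$.

\subsection{Recollections}
The following specialization is the one used in \cite{Bot} and \cite[Section 5.4]{GL}.

\begin{proposition}\label{prop-FM}
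Every dense open subset of $\cM$ contains a manifold $M_0$ with the following structure.
\begin{enumerate}
\item There are Lagrangian fibrations $\pi\colon M_0\to\PP^n$ and $\pi'\colon M'\to\PP^n$, where $M'$ is the compactified Jacobian of a complete linear system of integral curves on a K3 surface.
\item There are a Brauer class $\alpha$ on $M'$ and an $\alpha$-twisted sheaf $\cP$ on $M_0\times_{\PP^n}M'$ which is locally over $\PP^n$ the Poincar\'e sheaf of \cite{Ari}. In particular, $\cP$ is flat over $M_0$, its restrictions $\cP_x$ to the fibers are maximal CM, and over smooth fibers it is the Poincar\'e bundle.
\item The functor $\Phi=\Phi_\cP\colon\Db(M_0)\to\Db(M',\alpha)$ is an equivalence. Its action on cohomology conjugates $\fg(M_0)$ to $\fg(M')$.
\end{enumerate}
\end{proposition}

\begin{proof}
The lattice $h^\perp=N^\perp$ contains a hyperbolic plane with isotropic basis $e,e'$. For $k>0$ put $\tau=e-\frac12k^2q(h)e'$. The divisors on which $\tau$ is algebraic are distinct for distinct $k$, so they meet the given open set for $k\gg0$. Let $M_0$ be a very general point of such a divisor.

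The Picard lattice of $M_0$ is $\langle h,\tau\rangle$, with form $q(h)(x^2-k^2y^2)$. Its negative classes have square at most $1-2k$. For $k\gg0$ there are therefore no wall divisors \cite{Mon}, so the nef cone is the closed positive cone and $M_0$ has no other birational hyper-K\"ahler model. The class $kh+\tau$ is isotropic of divisibility one. By \cite[Theorems 1.3 and 7.13]{Mar14} (see also \cite{HS}), $M_0$ is a Tate--Shafarevich twist of a fibration $M'$ as in (1). Parts (2) and (3) are \cite[Theorem 3.3 and Section 3]{Bot}.
\end{proof}

We write $f,f'$ for the pull-backs of the hyperplane class to $M_0,M'$. For a twisted object $E$ of rank $r$, put $\delta(E)=c_1^2-2r\ch_2$.

\begin{proposition}[Verbitsky]\label{prop-Ver}
Let $E$ be a twisted reflexive sheaf on $M'$ which is stable for a rational ample class $\omega_I$. Let $\omega_I,\omega_J,\omega_K$ be the corresponding hyper-K\"ahler forms. Then
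\[
\int_{M'}\delta(E)\,(\omega_I^{2n-2}-\omega_J^{2n-2})\ge0.
\]
If equality holds, then the locus where $E$ is not locally free is trianalytic.
\end{proposition}

\begin{proof}
We recall the argument of \cite{Ver96,Ver99}. The reflexive sheaf $\cEnd(E)$ is polystable, as one sees on a Galois cover that kills $\alpha$. It has $c_1=0$ and $c_2=\delta(E)$. By \cite{BS} it has an admissible Hermite--Einstein metric. The curvature $\Theta$ of this metric is primitive of type $(1,1)$ and computes $c_2$ (see \cite[Section 3]{SW}).

Write $\Theta=\Theta_0+\Theta_+$, where $\Theta_0$ is $\mathrm{SU}(2)$-invariant and $\Theta_+$ has type $(2,0)+(0,2)$ for $J$. Up to a common positive factor, the integrals of $\delta(E)$ against $\omega_I^{2n-2}$ and $\omega_J^{2n-2}$ are $\|\Theta_0\|^2+\|\Theta_+\|^2$ and $\|\Theta_0\|^2-\|\Theta_+\|^2$. This gives the inequality.

In the case of equality the connection is hyperholomorphic, so the singular locus of $\cEnd(E)$ is trianalytic \cite[Claim 3.16]{Ver99}. It equals the singular locus of $E$ by \cite[Theorem 4.4]{AG}.
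\end{proof}

\subsection{The criterion}
Consider the following condition on an object $P$ of the derived category of a member $(M,h)$ of $\cM$.
\begin{itemize}
\item[$(*)$] The cohomology sheaves of $P$ are supported on an integral Lagrangian subvariety $L$ and vanish in negative degrees. The sheaf $\cH^0(P)$ is a torsion-free $\oh_L$-module of rank one, and $\dim\cH^k(P)\le n-1-k$ for $k>0$. Moreover, $\sv(P)=e^{th}[L]$ for some $t\in\QQ$.
\end{itemize}
We denote by $F_P$ the $S_2$-hull of $\cH^0(P)$ (see \cite[Section 1.1]{HL}).

\begin{proposition}\label{prop-special}
Let $M_0$ be as in Proposition \ref{prop-FM}, let $P\in\Db(M_0)$ satisfy $(*)$, and put $F=F_P$. Assume that $T=h^\perp$ pulls back to zero on a resolution of $L$, and that $\so(T)$ kills $\sv(F)$. Then $F$ is CM and $\sv(F)=\sv(P)$.

Moreover, $E=\Phi(F)$ is an atomic twisted bundle. For every K\"ahler class $\omega$ and $0<s\ll1$, it is stable and projectively hyperholomorphic for $f'+s\omega$.
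\end{proposition}

\begin{proof}
\emph{Step 1: $E$ is reflexive.} On a resolution of $L$, the class $f$ is a positive multiple of $h$. So $L\to\PP^n$ is finite, say of degree $r$. Hence $\Phi$ sends sheaves supported on $L$ to sheaves. By Proposition \ref{prop-FM}(2) and the depth formula for flat modules,
\[
\operatorname{depth}E_y=n+\min\{\operatorname{depth}F_x : x\in L,\ \pi(x)=\pi'(y)\}.
\]
Since $F$ is $S_2$, the sheaf $E$ is reflexive of rank $r$. Its singular locus is a union of fibers of $\pi'$, and is empty if and only if $F$ is CM.

\emph{Step 2: $E$ is stable.} We follow the method of suitable polarizations \cite{OG22,Bot}. On a general fiber $M'_b$, the sheaf $E$ is the sum of the $r$ distinct line bundles $\cP_x$ with $x\in L\cap\pi^{-1}(b)$. Let $G\subset E$ be saturated of rank $0<r'<r$, and put $\xi=c_1(\mathcal Hom(E,G))\in\rH^2(M',\ZZ)$.

If $G$ had the same slope as $E$ on $M'_b$, it would be the sum of $r'$ of the $\cP_x$. These points $x$ would form a constructible subset of $L$ with $r'$ points in the general fiber, which is impossible since $L$ is irreducible. So $\int\xi f'^n\omega^{n-1}<0$, and the Fujiki relation gives $q(\xi,f')\le-1$. The slopes of subsheaves of $\cEnd(E)$ are bounded above, so $q(\xi,\omega)$ is bounded above independently of $G$. Thus $q(\xi,f'+s\omega)<0$ for all $G$ when $s$ is small. This is the asserted stability.

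\emph{Step 3: $E$ is locally free.} By Lemma \ref{lem-class} and Proposition \ref{prop-FM}(3), $\Phi(P)$ is atomic. It has rank $r\ne0$, so its extended Mukai vector has a non-zero component of lowest degree. Hence $e^{-c_1/r}\sv(\Phi P)$ and $\delta(\Phi P)$ are killed by $\so(\rH^2(M'))$ (see \cite[Theorem 6.13]{Mar24} and \cite[Section 2]{Bot}).

By $(*)$, the difference $[F]-[P]$ equals $[F/\cH^0(P)]+[\cH^1(P)]$ modulo sheaves on $L$ of dimension at most $n-3$. Both sheaves have dimension at most $n-2$. The map $\pi'$ is flat with integral fibers. Therefore $E$ and $\Phi(P)$ have the same $c_1$, and
\[
\delta(E)=\delta(\Phi P)-d\,f'^2\quad\text{with }d\ge0.
\]
Choose a rational ample class $\omega_I$ for which $E$ is stable. The Fujiki relation gives $\int f'^2\omega_J^{2n-2}=0$. So the integral in Proposition \ref{prop-Ver} equals $-d\int f'^2\omega_I^{2n-2}$. It follows that $d=0$ and that the singular locus of $E$ is trianalytic.

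The symplectic form is non-degenerate on the smooth part of a trianalytic subvariety. A proper subvariety which is a union of $n$-dimensional Lagrangians cannot have this property. So $E$ is locally free and $F$ is CM. As $\delta(E)$ is $\so(\rH^2(M'))$-invariant, $E$ is projectively hyperholomorphic for each K\"ahler class for which it is stable (\cite{Ver96}, \cite[Section 6]{Mar20}).

\emph{Step 4: the Mukai vector.} The class $e^{-c_1/r}\ch(E)$ is a characteristic class of $\PP(E)$. It is therefore killed by the algebra $\mathfrak{su}(2)$ of each K\"ahler class of Step 2. These K\"ahler classes span $\rH^{1,1}(M')$, so these algebras generate $\so(\rH^2(M'))$. Thus one conjugate of $\so(\rH^2(M'))$ kills $\sv(E)$, $\sv(\Phi P)$ and the point class.

The inverse of $\Phi$ sends a general point to a shift of a degree zero line bundle on a fiber, whose Mukai vector is $\pm f^n$. We obtain a subalgebra $\mathfrak s\cong\so_{23}$ of $\fg(M_0)_\CC$ that kills $\sv(F)$, $\sv(P)$ and $f^n$. It is a maximal subalgebra of $\Ann\sv(P)\cong\so_{24}$. The algebra $\so(T)$ also kills $\sv(F)$ and $\sv(P)$. It does not kill $f^n$, because $f\notin\QQ h$. Hence $\mathfrak s$ and $\so(T)$ generate $\Ann\sv(P)$, which therefore kills $\sv(F)$.

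In particular, the grading operator kills $e^{-th}\sv(F)$. So this class equals its component of degree $2n$, which is $[L]$. Thus $\sv(F)=\sv(P)$, and $E$ is atomic.
\end{proof}

\begin{theorem}\label{thm-criterion}
Let $(M,h)\in\cM$ be very general, and let $P\in\Db(M)$ satisfy $(*)$. Then $F_P$ is CM and $\sv(F_P)=\sv(P)$.
\end{theorem}

\begin{proof}
The triples $(M,h,P)$ satisfying $(*)$ fit into countably many algebraic families over irreducible bases. Stratify these so that, in each family, the sheaves $\cH^k(P)$ and $F_P$ vary flatly, the supports $L$ have a simultaneous resolution, and $F_P$ is CM either for all members or for none. A very general $(M,h)$ occurs only in families that dominate $\cM$.

In such a family, the two assumptions of Proposition \ref{prop-special} hold over very general points of $\cM$. They hold for all members by parallel transport. The family has a member over some $M_0$, and Proposition \ref{prop-special} gives the conclusion for that member. Hence it holds for all members.
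\end{proof}

\section{Immersed Lagrangians in fourfolds and sixfolds}\label{sec-immersed}

\subsection{Good Lagrangians}
The normal bundle of an immersed Lagrangian $i\colon L\to M(v)$ is $\Omega_L$, and its deformations are unobstructed \cite{Voi92,Ran}. The $T^1$-lifting proof applies to immersions: an infinitesimal deformation is again Lagrangian, so the sections of its normal bundle are relative $1$-forms, and these form a free module.

Thus $L$ lies in a \emph{complete family} $\cL\to B$ of immersed Lagrangians. Here $B$ is smooth and irreducible, and contraction with $\eta_v$ gives isomorphisms $T_bB\cong\rH^0(L_b,\Omega_{L_b})$. In particular, the images of the $L_b$ vary in a family of dimension $b_1(L)/2$.

\begin{definition}
An immersed Lagrangian $i\colon L\to M(v)$ is
\begin{itemize}
\item \emph{free} if $\Omega_L$ is globally generated,
\item \emph{separated} if $k\cdot\alb\colon L\to\Alb(L)$ is birational onto its image for every $k\ge1$,
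\item \emph{oriented} if there is a line bundle $\vartheta$ with $2c_1(\vartheta)=K_L-\epsilon_vi^*h_v$ in $\rH^2(L,\QQ)$.
\end{itemize}
It is \emph{good} if it has all three properties.
\end{definition}

\begin{lemma}\label{lem-deform}
Each of these properties passes from $L$ to a very general member $L_b$ of its complete family. If $L$ is separated, then $L_b$ maps birationally onto its image. If an oriented immersed Lagrangian maps birationally onto its image, then $i_*\vartheta$ is admissible.
\end{lemma}

\begin{proof}
Freeness is open. The integral class $c_1(\vartheta)$ stays of type $(1,1)$, so orientability persists. Suppose that $L$ is separated. For each $k$, the relative map $k\cdot\alb$, defined \'etale locally on $B$, is proper and has a fiber consisting of one reduced point. It is a closed immersion over a neighborhood of the image of that point. Hence it is birational onto its image on a general $L_b$.

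Let $d$ be the degree of $\cL$ over its image in $M(v)\times B$. This is also the degree of a general $L_b$ over its image. All $1$-forms on $L_b$ are contractions of $\eta_v$, so they are generically pulled back from the image. Therefore $d\cdot\alb$ has the same differential as the sum of $\alb$ over the $d$ sheets. So $d\cdot\alb$ factors generically through the image, and separatedness gives $d=1$.

Finally, Riemann--Roch gives $\sv(i_*\vartheta)=i_*e^{c_1(\vartheta)-K_L/2}$, as in \cite[Section 4.3]{GL}.
\end{proof}

\begin{lemma}\label{lem-seed}
If $n=n(v)\le3$, then $M(v)$ has a good immersed Lagrangian.
\end{lemma}

\begin{proof}
If $L$ is free, then $k\cdot\alb$ is unramified. If this map is not birational onto its image, two local sheets give a local biholomorphism $g\ne\mathrm{id}$ of $L$ which preserves all $1$-forms. So for free $L$ it suffices to exclude such a $g$.

In the cubic case, $M(v)$ is a very general fourfold of degree $6$ and divisibility $2$. It is therefore the variety of lines of a cubic fourfold \cite{BD}. Let $L$ be the Fano surface of a smooth hyperplane section, which is Lagrangian \cite{Voi92}. By the tangent bundle theorem \cite{CG}, $\Omega_L$ is globally generated, $K_L=h_v$, and the Gauss map is the embedding $L\subset\Gr(2,5)$. Since $g$ preserves the Gauss map, $L$ is good.

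In the GM case, $M(v)$ is a very general fourfold of degree $2$ or sixfold of degree $4$ and divisibility $2$. So it is the double EPW sextic \cite{OG06} or double EPW cube \cite{IKKR} of a general Lagrangian $A\subset\wedge^3V_6$. In particular $A$ contains no decomposable vectors. For $n=2$, let $\cT$ be the bundle on $\PP(V_6)$ with fibers $x\wedge(\wedge^2V_6)$, and put $d=3$. For $n=3$, let $\cT$ be the bundle on $\Gr(3,V_6)$ with fibers $(\wedge^2U)\wedge V_6$, and put $d=2$. Let $\cC$ be the cokernel of $\cT\to A^\vee\otimes\oh$. Its fiber at $y$ is $(A\cap\cT_y)^\vee$. Let $Y^k$ be the locus where this fiber has dimension at least $k$.

We use the following facts from \cite[Theorems 5.2 and 5.7]{DK}. The locus $Y^n$ is smooth of dimension $n$, and $Y^{n+1}=\varnothing$. The manifold $M(v)$ is the double cover of $Y^{n-1}$ with anti-invariant part $(\wedge^{n-1}\cC|_{Y^{n-1}})^{\vee\vee}(-d)$. The line bundle $\kappa=\det(\cC|_{Y^n})(-d)$ is $2$-torsion. The fixed locus of the anti-symplectic covering involution is a Lagrangian copy of $Y^n$.

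Transversally to $Y^n$, the double cover is the map $x\mapsto xx^t$ from $\CC^n$ to symmetric matrices, and $\cC$ is the cokernel of $xx^t$. The generators of $\wedge^{n-1}\cC$ map to the generators $\pm x_1,\dots,\pm x_n$ of the anti-invariant part. So the conormal bundle of $Y^n$ in $M(v)$ is $\wedge^{n-1}\cC(-d)=\cC^\vee\otimes\kappa$. Hence $\Omega_{Y^n}\cong\cC\otimes\kappa$.

Let $L$ be a component of the \'etale double cover of $Y^n$ defined by $\kappa$. Then $\Omega_L\cong\cC|_L$ is generated by the forms coming from $A^\vee$, and the deck involution changes their sign. Also $K_L=dh_v$. So $L$ is free and oriented.

A map $g$ as above preserves the $n$-dimensional subspace $A\cap\cT_y\subset A$. This subspace determines $y$. Indeed, for $y\ne y'$ the intersection $\cT_y\cap\cT_{y'}$ contains a subspace of codimension less than $n$ consisting of decomposable vectors. For $n=2$ the intersection is $x\wedge x'\wedge V_6$. For $n=3$ it has dimension $6$, $4$ or $0$ according as $\dim U\cap U'$ is $2$, $1$ or $0$, and in the first two cases it contains such a subspace of dimension $4$ or $2$. So $g$ lies over the identity of $Y^n$. It is not the deck involution, hence it is the identity.
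\end{proof}

\subsection{Composition}
If $L$ is free, then the evaluation map $\cL\to M(v)$ of its complete family is smooth after shrinking $B$. This gives the usual Kleiman--Bertini statement. For a morphism $Y\to M(v)$ and general $b$, we have $\dim Y\times_{M(v)}L_b\le\dim Y-n(v)$, and the two maps are transversal if $Y$ is smooth. The same holds for products of free families.

In the rest of this section the sides of a triangle are numbered in any order.

\begin{lemma}\label{lem-compose}
Let $\Delta$ be a triangle, and let $(L_1,L_2)$ be a general pair of members of complete free families in $M_1$ and $M_2$. Then every connected component $W$ of $Z\times_{M_1\times M_2}(L_1\times L_2)$ is an immersed Lagrangian in $M_3$, and $K_W=K_Z+K_{L_1}+K_{L_2}$. If $L_1$ and $L_2$ are oriented, then so is $W$.
\end{lemma}

\begin{proof}
The closed subset in Proposition \ref{prop-Z}(3) has dimension less than $n_1+n_2$, so $W$ avoids it. By transversality $W$ is smooth of dimension $n_3$, and adjunction gives $K_W$. By \eqref{eq-forms}, $\eta_3$ vanishes on $W$.

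The kernel of the differential of $W\to M_3$ is $TZ\cap(TL_1\oplus TL_2\oplus0)$. Since $TZ$ is Lagrangian, this is the symplectic orthogonal of $TZ+(TL_1\oplus TL_2\oplus TM_3)$. It vanishes by transversality. Finally, $\cK\otimes\vartheta_1\otimes\vartheta_2$ orients $W$.
\end{proof}

\begin{proposition}\label{prop-growth}
Let $\Delta$ be basic with $n_1=2$. Let $(L_1,L_2)$ be a very general pair of deformations of good Lagrangians in $M_1$ and $M_2$. Then some component $W$ as in Lemma \ref{lem-compose} is separated and oriented, and satisfies $b_1(W)>b_1(L_1)$. If $n_3=2$, then $W$ is good.
\end{proposition}

\begin{proof}
For general $x\in M_1$, the set $p_2(p_1^{-1}(x))$ has dimension $n_2+n_3-2\ge n_2$ by Lemma \ref{lem-basic}(1). It meets the image of $L_2$ by Lemma \ref{lem-meet}. So $Z\times_{M_2}L_2\to M_1$ is surjective, and we can choose a component $W$ that surjects onto $L_1$. It is oriented by Lemma \ref{lem-compose}.

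We show that $W$ is separated. The total space $\cW=Z\times_{M_1\times M_2}(\cL_1\times\cL_2)$ is smooth over $Z$. By Lemma \ref{lem-basic}(1), it is smooth over each $\cL_j$ on a dense open subset. Hence the preimage of a dense open subset of $Z$, $\cL_1$ or $\cL_2$ is dense in $\cW$, and so in a general $W$. Apply this to the open subset of $Z$ where $(p_1,p_2)$ is an embedding, and to the open subsets of $\cL_j$ where $k\cdot\alb$ is an embedding. We find that
\[
W\to L_1\times L_2\xrightarrow{k\cdot\alb}\Alb(L_1)\times\Alb(L_2)
\]
is birational onto its image for every $k$. This map factors through $k\cdot\alb_W$, so $W$ is separated.

Next, $W\to L_1$ is not birational. This is clear if $n_3=3$. If $n_3=2$, then $K_W-K_{L_1}=K_Z+K_{L_2}$ is nef and numerically non-trivial, by Lemma \ref{lem-basic}(2) and the freeness of $L_2$. So it is not an exceptional divisor.

The map $\Alb(W)\to\Alb(L_1)$ is surjective. If it were an isogeny, some $k\cdot\alb_W$ would factor through $W\to L_1$. This is impossible, since $W$ is separated and $W\to L_1$ is not birational. Hence $b_1(W)>b_1(L_1)$.

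Finally, let $n_3=2$. The image of the $3$-lines in $M_1\times M_2$ has dimension at most $2$, so $L_1\times L_2$ avoids it. Then $W\to L_1\times L_2$ is a closed embedding, and $W$ is free.
\end{proof}

\begin{corollary}\label{cor-small}
If $n(v)\le3$, then $M(v)$ has oriented immersed Lagrangians which are birational onto their images and have arbitrarily large $b_1$. If $n(v)=2$, they can be chosen good.
\end{corollary}

\begin{proof}
Take $L_2$ from Lemma \ref{lem-seed}. Proposition \ref{prop-growth} turns a good surface in one fourfold of a basic triangle into a good surface with larger $b_1$ in any other fourfold of that triangle. We iterate this. In the GM case, one more application with two surfaces gives threefolds in $M(i\pm1)$. Lemma \ref{lem-deform} concludes the proof.
\end{proof}

\section{Atomic sheaves on Bridgeland moduli spaces}\label{sec-main}

\subsection{A dimension estimate}

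\begin{lemma}\label{lem-lattice}
Let $v$ be primitive with $|v|^2\ge3$. Then $v$ is a longest side of some triangle $\Delta$. For every such $\Delta$, the other sides can be written so that
\[
v=v_1+v_2,\qquad c:=(v_1,v_2)\ge1,\qquad|v_1|\le|v_2|<|v|.
\]
Moreover, $v_2$ is a longest side of the triangle $\Delta^-=\{v_1,v_2,v_2-v_1\}$.
\end{lemma}

\begin{proof}
Write $v=v_1+v_2$ for a basis $v_1,v_2$ with $x=\Re(v_1/v)\in[0,1]$. This can be arranged by adding multiples of $v$ to $v_1$, and it is automatic if $v$ is a longest side. Let $s\le1$ be the covolume of $N$. Then $|\Im(v_1/v)|=s/|v|^2$. From $|v_1|,|v_2|\ge1$ we see that $x|v|$ and $(1-x)|v|$ are at least $\sqrt{2/3}$. Hence
\[
c=2\bigl(x(1-x)|v|^2-s^2/|v|^2\bigr)>0,
\]
and $|v|^2=|v_1|^2+|v_2|^2+c$. This proves the first two assertions.

Suppose that $|v_2-v_1|>|v_2|$. Since $(v_2,-v_1)<0$, what we have just shown forces $|v_2-v_1|^2\le2$. Then $|v_1|=|v_2|=1$ and $|v_2-v_1|^2=2-c\le1$, a contradiction.
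\end{proof}

Repeating the step $\Delta\mapsto\Delta^-$ leads to a basic triangle. Let $k(\Delta)\ge0$ be the number of steps needed. In the notation of the lemma,
\begin{equation}\label{eq-n}
n(v)=n_1+n_2+c-1.
\end{equation}
Both $Z_\Delta$ and $Z_{\Delta^-}$ map to $M_1\times M_2$. Write a point of this product as a pair $A,B$, ordered by increasing phase. The two fibers are $\PP\Ext^1(B,A)$ and $\PP\Hom(A,B)$. By Serre duality they are
\begin{equation}\label{eq-fibers}
\PP^{e+c-1}\quad\text{and}\quad\PP^{e-1},\qquad e=\dim\Hom(A,B).
\end{equation}

\begin{lemma}\label{lem-estimate}
Let $v$ be a longest side of a triangle $\Delta$, and let $L\subset M(v)$ be a Lagrangian subvariety. The preimage of $L$ in $Z_\Delta$ has dimension at most $n(v)+\max(2-k(\Delta),0)$.
\end{lemma}

\begin{proof}
Write $v=v_1+v_2$ with $|v_1|\le|v_2|$, so that $\eta_v=\eta_1+\eta_2$ on $Z_\Delta$. We prove the bound for every irreducible $Y\subset Z_\Delta$ on which $x\eta_1+y\eta_2=0$ for some $x,y>0$. The image $S$ of $Y$ in $M_1\times M_2$ is isotropic for a symplectic form, so $\dim S\le n_1+n_2$. We use induction on $k=k(\Delta)$.

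If $k=0$, then $n_1=n_2=2$ and $n(v)\le3$. Either $\dim Y=\dim S\le4$, or $Y$ lies in the union of the lines of the fibers. In the second case $\dim Y\le2n(v)-1$ by Proposition \ref{prop-Z}(2). In both cases $\dim Y\le n(v)+2$.

Let $k>0$, and take $e$ in \eqref{eq-fibers} at a general point of $S$. If $e=0$, then $\dim Y\le n(v)$ by \eqref{eq-n}. If $e>0$, let $Y^-\subset Z_{\Delta^-}$ be the closure of the $\PP^{e-1}$-bundle over an open subset of $S$. Then $\dim Y\le\dim Y^-+c$, and $(x+y)\eta_1+y\eta_{v_2-v_1}=0$ on $Y^-$. By induction,
\[
\dim Y\le n_2+c+\max(3-k,0)\le n(v)+\max(2-k,0),
\]
because $n_2+c\le n(v)-1$.
\end{proof}

\subsection{Families of atomic sheaves}
An \emph{admissible family} of dimension $m$ on $M(v)$ is an irreducible locally closed subvariety of dimension $m$ of the Chow variety whose very general member is the support of an admissible sheaf. By Lemma \ref{lem-deform}, a separated and oriented immersed Lagrangian $L$ gives an admissible family of dimension $b_1(L)/2$.

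\begin{proposition}\label{prop-up}
Let $v=v_1+v_2$ and $\Delta$ be as in Lemma \ref{lem-lattice}. Let $B_1$ and $B_2$ be admissible families on $M_1$ and $M_2$, with $\dim B_1>0$. If $n_1\le3$, assume that $B_1$ comes from the complete family of a good Lagrangian.

For a very general pair $(L_1,L_2)\in B_1\times B_2$, the preimage $W\subset Z_\Delta$ of $L_1\times L_2$ is irreducible and maps birationally onto the support of an admissible sheaf on $M(v)$. These supports form a family of dimension at least $\dim B_2$.
\end{proposition}

\begin{proof}
Put $n=n(v)$, and let $p_v\colon Z_\Delta\to M(v)$ be the projection.

\emph{Step 1: $W$ is irreducible of dimension $n$.} Let $W^-\subset Z_{\Delta^-}$ be the preimage of $L_1\times L_2$, and let $\Sigma\subset L_1\times L_2$ be its image. We claim that
\begin{equation}\label{eq-small}
\dim\Sigma\le\dim W^-\le n_2 .
\end{equation}
If $n_1\le3$, then Lemma \ref{lem-estimate} and Kleiman--Bertini for $L_1$ give $\dim W^-\le n_2+2-n_1$. If $n_1\ge4$, then no triangle with side $v_1$ is basic. Both $\Delta^-$ and $(\Delta^-)^-$ have this side. So $k(\Delta^-)\ge2$, and Lemma \ref{lem-estimate} gives the claim.

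By \eqref{eq-fibers}, $W$ is a $\PP^{c-1}$-bundle over the complement of $\Sigma$. Its part over $\Sigma$ has dimension at most $n_2+c<n$. On the other hand, $W$ is the zero locus of a section of a vector bundle on a projective bundle over $L_1\times L_2$, with expected dimension $n$. So all its components have dimension at least $n$, and Step 1 follows.

\emph{Step 2: $p_v|_W$ is birational onto its image.} Let $A\to E\to B$ and $A'\to E\to B'$ be distinct points of $Z_\Delta$ over the same $E\in M(v)$. The composite $A'\to B$ is non-zero, since otherwise $A'\to E$ would factor through an isomorphism $A'\cong A$. Likewise $A\to B'$ is non-zero. Hence, if $z\ne z'$ are points of $W$ with $p_v(z)=p_v(z')$, then
\begin{equation}\label{eq-two}
(p_1(z'),p_2(z))\in\Sigma .
\end{equation}
Since $\Sigma$ is closed, every point of $W$ not over $\Sigma$ is isolated in its fiber. So $L=p_v(W)$ has dimension $n$. It is Lagrangian by \eqref{eq-forms}.

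Suppose that $W\to L$ has degree greater than one. Fix $L_2$, and let $\cW\to B_1$ be the family of the varieties $W$. Near a general point of $\cW$, there is a local biholomorphism $g$ over $M(v)\times B_1$ that changes the sheet. Since $\eta_2$ vanishes on $L_2$, we have
\[
p_1^*\eta_1=p_v^*\eta_v=(p_1g)^*\eta_1\quad\text{on }\cW .
\]
By \eqref{eq-small} and \eqref{eq-two}, the map $(p_1g,p_2)$ has rank at most $n_2$ on each $W$, which is the rank of $p_2$. So $d(p_1g)$ kills every vector $\xi\in TW$ with $dp_2(\xi)=0$. The vectors $dp_1(\xi)$ fill $TL_1$. Contracting the displayed identity with $\xi$, we see that $dp_1(T\cW)$ is orthogonal to $TL_1$, hence contained in it. Then the members of $B_1$ sweep out a variety of dimension $n_1$. This contradicts $\dim B_1>0$.

\emph{Step 3: $L$ supports an admissible sheaf.} Let $F_j$ be admissible with support $L_j$. The pull-back of $F_1\boxtimes F_2$ to the projective bundle containing $Z_\Delta$ is CM. By Step 1, the equations of $Z_\Delta$ cut its support in the expected dimension, so they form a regular sequence on it. Hence
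\[
G=\cK\otimes L(p_1,p_2)^*(F_1\boxtimes F_2)
\]
is a CM sheaf with support $W$. The map $Z_\Delta\to M_1\times M_2$ is smooth at a general point of $W$, so $G$ has length one at the generic point of $W$, and $p_1^*[L_1]\,p_2^*[L_2]\cap[Z_\Delta]=[W]$.

Put $P=Rp_{v*}G$. By Step 2 and Proposition \ref{prop-GRR}, $\cH^0(P)$ is torsion-free of rank one on $L$, and $\sv(P)=e^{-\epsilon_vh_v/2}[L]$. For $k>0$, the sheaf $\cH^k(P)$ is supported where the fibers of $W\to L$ have dimension at least $k$. This locus has dimension at most $n-1-k$. So $P$ satisfies $(*)$, and $F_P$ is admissible by Theorem \ref{thm-criterion}.

\emph{Step 4: the number of moduli.} Fix a general $L_1$. Suppose that $L$ is constant along a curve through a general point of $B_2$. Then $\eta_v$ and $\eta_1$ vanish on the family of the varieties $W$ over this curve. Hence so does $\eta_2$. The corresponding $L_2$ then sweep out an isotropic subvariety of dimension $n_2+1$, which is impossible.
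\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
We show by induction on $|v|^2$ that $M(v)$ has admissible families of arbitrarily large dimension. For $|v|^2\le2$ this is Corollary \ref{cor-small}. Otherwise we apply Proposition \ref{prop-up}. The family $B_2$ is given by induction. The family $B_1$ is given by Lemma \ref{lem-seed} if $n_1\le3$, and by induction if $n_1\ge4$.

The admissible sheaves form countably many constructible subsets of moduli spaces of stable sheaves. If there is an admissible family of dimension $m$, then one of these subsets has image of dimension at least $m$ in the Chow variety. A universal sheaf, which exists \'etale locally, gives the required flat family.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-immersed}]
Here $|v|^2\in\{1,2,3,5\}$. The first two cases follow from Corollary \ref{cor-small} and Lemma \ref{lem-deform}. In the other two cases $v=v_1+v_2$ with $n_1=2$ and $n_2\le3$. Take a very general pair of deformations $L_1,L_2$ of good Lagrangians, with $b_1(L_1)\ge m$.

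By Lemma \ref{lem-compose}, the fiber product $L=Z_\Delta\times_{M_1\times M_2}(L_1\times L_2)$ is a disjoint union of oriented immersed Lagrangians. It is finite and birational over the variety $W$ of Proposition \ref{prop-up}. So it is connected and birational onto its image in $M(v)$. It surjects onto $L_1$, so $b_1(L)\ge m$. By Lemma \ref{lem-deform}, $i_*\vartheta$ is admissible.
\end{proof}

\subsection{Twisted atomic bundles}

\begin{proof}[Proof of Theorem \ref{thm-bundle}]
Choose $X$ and $v$ with $n(v)=n$. By the proof of Theorem \ref{thm-main}, $M(v)$ carries a flat family of admissible sheaves whose supports have at least $m$ moduli. As in the proof of Theorem \ref{thm-criterion}, this family spreads out over a base dominating $\cM$. It therefore specializes to a family of the same kind on some $M_0$, whose members satisfy the assumptions of Proposition \ref{prop-special} with $P=F$.

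Applying $\Phi$, we get a holomorphic family of pairwise non-isomorphic atomic twisted bundles on $M'$, over a ball of dimension $m$. Since $\mathrm{Pic}(M')$ is discrete and torsion-free, their projectivizations are also pairwise non-isomorphic. After shrinking the ball, they are all stable and projectively hyperholomorphic for one K\"ahler class $\omega$. We may choose $\omega$ so that no non-zero class in $\mathrm{Pic}(M')$ is orthogonal to it. Then the twistor line of $\omega$ contains a manifold with trivial Picard group.

By Verbitsky's connectedness theorem, this line extends to a chain of twistor lines that ends at $M$ and whose consecutive lines meet at manifolds with trivial Picard group (see \cite[Section 6]{Mar20}). At such a manifold all slopes vanish, so stability does not depend on the K\"ahler class. The class $\delta$ of our bundles is $\so(\rH^2)$-invariant. Hence they deform along the whole chain as stable projectively hyperholomorphic twisted bundles \cite[Section 6]{Mar20}. They stay atomic, since this is a condition on characteristic classes.

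On each line, the deformed projective bundles are defined by the original Hermite--Einstein connections. These vary continuously and are pairwise gauge inequivalent. By uniqueness of the Hermite--Einstein connection, the deformed bundles are pairwise non-isomorphic. So a ball of real dimension $2m$ injects continuously into the deformation space at the end of the line, which therefore has dimension at least $m$. Repeating this along the chain proves the theorem.
\end{proof}

\section{Further discussion}\label{sec-discussion}

Theorem \ref{thm-bundle} covers $n=2,3,4,6,8,11,14,\dots$, but not all $n$. The natural complete statement is the following, which we have not been able to prove or disprove.

\begin{question}
For every $n\ge2$, does every manifold of $\mathrm{K3}^{[n]}$-type carry stable atomic twisted bundles with arbitrarily many moduli?
\end{question}

Our construction enlarges families of atomic sheaves, but it needs moving Lagrangians to start from. These are supplied by Lemma \ref{lem-seed}, which rests on the projective geometry of cubic threefolds and EPW strata. We do not know whether a very general polarized fourfold of $\mathrm{K3}^{[2]}$-type of arbitrary degree has a free immersed Lagrangian surface.

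\end{document}
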